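\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,mathrsfs}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\numberwithin{equation}{section}

\newcommand{\CP}{\mathbb{CP}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\ol}{\overline}
\newcommand{\ms}{\mathscr}
\newcommand{\lra}{\longrightarrow}

\begin{document}

\title[Twistor spaces with elliptic ruled or K3 pencils]
{A short construction of twistor spaces with a pencil of elliptic ruled or K3 surfaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Honda proved that the connected sum $n\CP^2$ has a twistor space of algebraic dimension one whose algebraic reduction has elliptic ruled general fiber, for every $n\ge5$, and another with K3 general fiber, for $n=5$. We give a short proof which treats the two cases together. The anti-canonical pencil comes from two exact sequences of ideal sheaves, and the ruling is found by moving a single rational curve. In our K3 examples a general member of the pencil is already smooth. We also recover the pair of non-normal Hopf surfaces in the elliptic ruled examples.
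\end{abstract}

\maketitle

\section{Introduction}

The meromorphic functions on a compact connected complex manifold $Z$ form the function field of a projective variety. The dimension $a(Z)$ of this variety is the \emph{algebraic dimension} of $Z$, and the induced meromorphic map from $Z$ onto it is the \emph{algebraic reduction} \cite{U}. For a threefold with $a(Z)=1$ the fibers of this map are surfaces, and one would like to know which surfaces appear.

Twistor spaces of self-dual metrics \cite{AHS} on $n\CP^2$ are a natural testing ground. For instance, a generic twistor space on $4\CP^2$ has algebraic dimension one \cite{DF,Ca,LP}. There the reduction is given by the square root $F$ of the anti-canonical bundle, and the general fiber is rational by \cite{PP}. Examples with other fibers were found by Honda \cite{H15}. The purpose of this note is to give a simpler proof of his result.

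\begin{theorem}[Honda]\label{main}
\leavevmode
\begin{enumerate}
\item[\rm(i)] For every $n\ge5$ there is a twistor space $Z$ on $n\CP^2$ with $a(Z)=1$ such that a general fiber of the algebraic reduction is bimeromorphic to a ruled surface over an elliptic curve.
\item[\rm(ii)] There is a twistor space $Z$ on $5\CP^2$ with $a(Z)=1$ such that a general fiber of the algebraic reduction is a K3 surface.
\end{enumerate}
In both cases $|-K_Z|$ is a pencil and induces the algebraic reduction. The spaces in {\rm(i)} can be chosen to have a $\CC^*$-action and to contain a conjugate pair of non-normal surfaces bimeromorphic to Hopf surfaces.
\end{theorem}

We keep the plan of \cite{H15}: prescribe a rational surface $S\in|F|$, find an anti-canonical divisor $X+\ol X$ besides $2S$, and realize $S$ by deforming the twistor space of a Joyce metric. The surfaces $S$ used for (i) are Honda's. So are the idea of asking $X$ to be double along a curve and the vanishing which permits this \cite[Lemma 3.3]{H15}. No result of that paper is assumed.

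The simplifications are the following. First, $X$ is constructed on $Z$ itself, for (i) and (ii) at once, with no Riemann--Roch computation, and the whole function field is read off from it. Second, we obtain the ruling in (i) by deforming a rational curve with trivial normal bundle out of $S$. This removes the case analysis of normal bundles, and the use of the $\CC^*$-action and of the classification of $\CC^*$-surfaces, from the proof of (i). It also shows that no group action need be assumed. Third, for (ii) we use a new surface $S$ for which the base curves of the pencil are smooth. Bertini's theorem then replaces the singular blowups and small resolutions of \cite{H15}. This surface is a perturbation of the one used for (i), so one existence argument serves for both.

Sections 2--4 prove everything except the assertion on Hopf surfaces, which is treated in Section 5. The finer study of the singular fibers and of the moduli in \cite{H15} is not repeated here.

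\section{Construction of the rational surfaces}

Let $Q=\CP^1\times\CP^1$, with coordinates $(z,w)$ and the fixed point free real structure
\[
\sigma(z,w)=(1/\ol z,\,w^*),\qquad w^*:=-1/\ol w .
\]
A bar over a point of a surface or over a divisor denotes its image under the real structure. By a \emph{real blowup} we mean a surface obtained from $Q$ by blowing up $n$ conjugate pairs $p_i,\ol p_i$ in succession, equipped with the lift of $\sigma$. Infinitely near points are allowed. We write $e_i,\ol e_i$ for the total transforms of the exceptional curves.

Let $D$ be a curve of bidegree $(2,2)$ such that $D\cap\ol D$ is finite, and such that at each point of $D\cap \ol D$ one of the two curves is smooth. Blowing up the eight base points $p_1,\ol p_1,\dots,p_4,\ol p_4$ of the pencil spanned by $D$ and $\ol D$, we get a fibration $S_0\to\CP^1$ whose fibers are anti-canonical. Let $\Phi$ be the fiber corresponding to $D$. We choose distinct points $p_5,\dots,p_n$ of multiplicity two on $\Phi$, and let $\epsilon:S\to S_0$ be the blowup at these points and their conjugates. Put
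\[
E=e_5+\dots+e_n,\qquad C=\epsilon^*\Phi-2E .
\]
We use two kinds of such data, each with an auxiliary divisor $\Gamma$ on $S$.

\medskip\noindent
{\bf Type I} ($n\ge5$). Take $a,b,w_5,\dots,w_n\in\CC^*$ such that $a,b,a^*,b^*,w_5,\dots,w_n$ are distinct, and put
\[
D=2\{z=0\}+\{w=a^*\}+\{w=b^*\},
\]
so that $\ol D=2\{z=\infty\}+\{w=a\}+\{w=b\}$. Here $p_1=(0,a)$ and $p_3=(0,b)$, and $p_2,p_4$ are infinitely near to them along $\{w=a\}$ and $\{w=b\}$ respectively. Let $p_i=(0,w_i)$ for $i\ge5$. Then
\[
C=2C_0+C_1+C_2+C_3+C_4,
\]
where $C_0$ is the strict transform of $\{z=0\}$, and $C_1,\dots,C_4$ are those of $\{w=a^*\}$, $\{w=b^*\}$ and the exceptional curves of $p_1,p_3$. These four curves are disjoint, and each meets $C_0$ transversally at one point. We put $\Gamma=C_0$.

\medskip\noindent
{\bf Type II} ($n=5$). The curve $D$ is reduced, its singularities are nodes not lying on $\ol D$, and $p_5$ is one of these nodes. Then $\Phi\simeq D$, and $C$ is the strict transform of $D$. We put $\Gamma=0$.

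\medskip
In \cite[\S4]{H15} the curve $D$ is a union of four lines. We will take $D$ with a single node, as in the classical construction of Coble surfaces, so that $C$ is smooth.

\begin{proposition}\label{prop:S}
For $S$ of either type, the following hold.
\begin{enumerate}
\item[\rm(i)] $C\cap\ol C=\emptyset$ and $C\sim-K_S+\ol E-E$. In particular $C+\ol C\sim-2K_S$.
\item[\rm(ii)] The algebra $\bigoplus_{m\ge0}H^0(-mK_S)$ is generated by a section defining $C+\ol C$.
\item[\rm(iii)] $H^1(\ms O_S(\ol E-E-\Gamma))=0$.
\end{enumerate}
\end{proposition}

\begin{proof}
(i) The curves $C$ and $\ol C$ lie in different fibers, and $-K_S\sim\epsilon^*\Phi-E-\ol E$.

(ii) The support of $C$ is a proper part of the connected fiber $C+2E$. By Zariski's lemma \cite[III.8.2]{BHPV} the intersection form on the components of $C+\ol C$ is negative definite, so $m(C+\ol C)$ is the only member of $|-2mK_S|$. If $m$ is odd, this divisor has a component of odd multiplicity. Hence it is not twice a divisor, and $|-mK_S|$ is empty.

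(iii) The curve $E+\Gamma$ is reduced and connected, and $H^1(\ms O_S)=0$. So $H^1(\ms O_S(-E-\Gamma))=0$. Since $\ol E$ consists of disjoint $(-1)$-curves not meeting $E+\Gamma$, the quotient of $\ms O_S(\ol E-E-\Gamma)$ by $\ms O_S(-E-\Gamma)$ is a sum of sheaves $\ms O_{\CP^1}(-1)$, and has no cohomology.
\end{proof}

\section{Twistor spaces containing these surfaces}

Let $\pi:Z\to M=n\CP^2$ be a twistor space of \emph{positive type}, that is, one associated to a self-dual metric of positive scalar curvature. We denote its real structure also by $\sigma$, and write line bundles additively. The \emph{degree} of a line bundle is its degree on a twistor line. Thus $F=-\frac12K_Z$ has degree two, and a non-zero effective divisor has positive degree. We use the following standard facts; see \cite[\S2]{Kr}.
\begin{itemize}
\item $H^1(\ms O_Z)=H^2(\ms O_Z)=0$, and ${\rm Pic}\,Z=H^2(Z,\ZZ)$ is torsion free.
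\item $H^2(Z,\QQ)=\pi^*H^2(M,\QQ)\oplus\QQ F$, and $\sigma^*$ acts on the summands by $+1$ and $-1$ respectively.
\item (Hitchin \cite{Hi}) $H^1$ vanishes for every line bundle of degree $\le-2$.
\end{itemize}
The first fact, Serre duality and the sequence $0\to K_Z\to\ms O_Z\to\ms O_Y\to0$ give
\begin{equation}\label{eq:Y}
H^0(\ms O_Y)=\CC,\quad H^1(\ms O_Y)=0\qquad\text{for every }Y\in|2F| .
\end{equation}

We say that $Z$ \emph{contains} a real blowup $S$ if $S$ is isomorphic, with its real structure, to a real member of $|F|$. Then $F|_S=-K_S$ by adjunction. Let $s\in H^0(F)$ be a section defining $S$.

\subsection{The algebraic reduction}

\begin{lemma}\label{lem:top}
If $Z$ contains a real blowup $S$, then $(\pi|_S)^*$ maps $H^2(M,\ZZ)$ isomorphically onto $\Lambda=\bigoplus_{i=1}^n\ZZ(e_i-\ol e_i)$. Moreover the restriction $H^2(Z,\CC)\to H^2(S,\CC)$ is injective.
\end{lemma}

\begin{proof}
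The map $\sigma^*$ is $-1$ on $H^2(Q)$ and sends $e_i$ to $-\ol e_i$. So $\Lambda$ is the invariant part of $H^2(S,\ZZ)$, and it contains the image of $(\pi|_S)^*$. As $\pi|_S$ has degree $\pm2$, it multiplies the unimodular intersection form of $M$ by $\pm2$. The image therefore has rank $n$ and discriminant $\pm2^n$, as does $\Lambda$, and the two coincide. The last assertion follows since $F|_S=-K_S$ is non-zero and anti-invariant.
\end{proof}

For the rest of this section, $Z$ contains a surface $S$ of type I or II. By the lemma there is a line bundle $L$ on $Z$, whose class is pulled back from $M$, with $L|_S\sim\ol E-E$. It has degree zero, its conjugate is $-L$, and $(F+L)|_S\sim C$.

\begin{proposition}\label{prop:X}
There is a divisor $X\in|F+L|$ with $X|_S=C$. For type I it has multiplicity at least two along $C_0$.
\end{proposition}

\begin{proof}
Let $\ms I\subset\ms O_Z$ be the ideal sheaf of $\Gamma$; for type II this means $\ms I=\ms O_Z$. Multiplication by $s$ and restriction to $S$ give exact sequences
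\begin{gather*}
0\lra L-F\lra L\otimes\ms I\lra\ms O_S(\ol E-E-\Gamma)\lra0,\\
0\lra L\otimes\ms I\lra(F+L)\otimes\ms I^2\lra\ms O_S(C-2\Gamma)\lra0 .
\end{gather*}
For the second one, note that near $\Gamma$ we have $\ms I=(s,u)$ in local coordinates $(s,u,v)$, so that $\ms I^2\cap(s)=s\ms I$.

Hitchin's theorem and Proposition \ref{prop:S}\,(iii), applied to the first sequence, give $H^1(L\otimes\ms I)=0$. Hence, by the second, the section defining the effective divisor $C-2\Gamma$ lifts to a section of $(F+L)\otimes\ms I^2$.
\end{proof}

Let $y\in H^0(2F)$ be a section defining $X+\ol X$.

\begin{proposition}\label{prop:red}
The system $|2F|$ is the pencil spanned by $2S$ and $X+\ol X$, and its base locus is $C\cup\ol C$. The field of meromorphic functions on $Z$ is $\CC(y/s^2)$. In particular $a(Z)=1$, and $|2F|$ induces the algebraic reduction.
\end{proposition}

\begin{proof}
The section $y|_S$ defines $C+\ol C$. By Proposition \ref{prop:S}\,(ii), a section of $mF$ is divisible by $s$ if $m$ is odd, and becomes so after subtracting a multiple of $y^{m/2}$ if $m$ is even. By induction on $m$,
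\begin{equation}\label{eq:ring}
\bigoplus_{m\ge0}H^0(mF)=\CC[s,y].
\end{equation}
This gives the first assertion.

For the second we follow Poon \cite{Po}. If $P$ is a divisor of degree $m$, the class of $P+\ol P$ is anti-invariant and has degree $2m$, so $P+\ol P\sim mF$. Taking for $P$ the polar divisor of a meromorphic function, we see that the function is a quotient of two sections of $mF$. By \eqref{eq:ring} it is a rational function of the non-constant function $y/s^2$.
\end{proof}

\subsection{The pencil of elliptic ruled surfaces}

\begin{theorem}\label{thm:I}
If $S$ is of type I, a general member $Y\in|2F|$ has double curves $C_0$ and $\ol C_0$, and its normalization is a smooth surface birational to a ruled surface over an elliptic curve.
\end{theorem}

\begin{proof}
Let $\mu:Z_1\to Z$ be the blowup along $C_0\sqcup\ol C_0$, with exceptional divisors $W$ and $\ol W$. Let $S_1\simeq S$ be the strict transform of $S$. By Proposition \ref{prop:X} the divisors
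\[
Y_1=\mu^*Y-2W-2\ol W,\qquad Y\in|2F|,
\]
are effective. They form a pencil containing $2S_1$, and
\begin{equation}\label{eq:adj}
K_{Z_1}+Y_1\sim-W-\ol W .
\end{equation}
Every member other than $2S_1$ cuts out on $S_1$ the smooth curve $\Delta=\sum_{i=1}^4(C_i+\ol C_i)$. So it is smooth along the base locus $\Delta$, and a general $Y_1$ is smooth by Bertini's theorem. In the same way $A=Y_1|_W$ cuts out four reduced points on the curve $S_1\cap W$, so a general $A$ is smooth.

By \eqref{eq:adj} and adjunction, $K_A=-\ol W|_A$ is trivial, so each component of $A$ is elliptic. Since $Y_1\sim2S_1$, the map $A\to C_0$ has degree two. Hence $A$ is a single elliptic curve. The same holds for $A'=Y_1|_{\ol W}$. Thus $Y_1\to Y$ is the normalization, and it is an isomorphism off the connected curves $A$ and $A'$. As $Y$ is connected by \eqref{eq:Y}, so is $Y_1$. By \eqref{eq:adj} we have $K_{Y_1}=-A-A'$.

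Now let $f\subset S_1$ be the strict transform of a general line $\{w={\rm const}\}$. It has self-intersection zero in $S_1$, it is disjoint from $\Delta$, and $W\cdot f=\ol W\cdot f=1$. From $2S_1\cdot f=Y_1\cdot f=0$ we see that $N_{f/Z_1}$ is an extension of $\ms O_{\CP^1}$ by $\ms O_{\CP^1}$, and so is trivial. By Kodaira's theorem \cite{Ko}, the small deformations $f'$ of $f$ fill a neighborhood of $f$ in $Z_1$.

The function $\mu^*(s^2/y)$, which defines the pencil, is holomorphic near $f$ and vanishes on $f$. It is constant on each compact curve $f'$, and it is an open map. Therefore every general member $Y_1$ close to $2S_1$ contains a smooth rational curve $f'$. On $Y_1$ we have $A\cdot f'=1$ and $K_{Y_1}\cdot f'=-2$, so $(f')^2=0$. A smooth rational curve of self-intersection zero on a compact surface is a fiber of a map onto a curve \cite[V.4.3]{BHPV}. Here $A$ is a section of this map. Hence these $Y_1$ are birationally ruled over an elliptic curve.

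Finally, the smooth members of the pencil form a family over a connected base, so they all have $b_1=2$. Their plurigenera vanish by \eqref{eq:adj}. By the Enriques--Kodaira classification \cite[VI.1.1]{BHPV}, they are all birationally ruled over elliptic curves.
\end{proof}

\subsection{The pencil of K3 surfaces}

\begin{theorem}\label{thm:II}
If $S$ is of type II, a general member $Y\in|2F|$ is bimeromorphic to a K3 surface. If $C$ is smooth, $Y$ is itself a K3 surface.
\end{theorem}

\begin{proof}
Suppose $C$ is smooth. Since $Y|_S=C+\ol C$, the surface $Y$ is smooth along the base locus, hence everywhere by Bertini's theorem. Its canonical bundle is trivial by adjunction, so it is a K3 surface by \eqref{eq:Y}.

The remaining case is not needed for Theorem \ref{main}, but it covers the surface in \cite[\S4]{H15}. At a node of $C+\ol C$ we can write $y=uv+sh$ in local coordinates $(s,u,v)$. For general $c$, the surface $y=cs^2$ is smooth there or has a non-degenerate quadratic part. So $Y$ has at most ordinary double points, and resolving them preserves \eqref{eq:Y} and the triviality of the canonical bundle.
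\end{proof}

\section{Existence of the twistor spaces}

We use two known results, which also underlie the existence proof in \cite{H15}. Put $T=U(1)\times U(1)$.

\medskip\noindent
{\bf (J)} (Joyce \cite{J}, Fujiki \cite{Fu}; see also \cite[Proposition 2.1]{H10}.) Take a smooth complete toric surface whose fan has $2n+4$ rays and is invariant under $-1$. Then there is a Moishezon twistor space $Z_J$ of positive type on $n\CP^2$, with an effective holomorphic $T$-action lifted from $n\CP^2$, and a real pencil of $T$-invariant members of $|F|$ with the following properties. The smooth members are equivariantly isomorphic to the given surface, and the base locus is their toric boundary. Each of the finitely many singular members consists of two conjugate surfaces meeting in one twistor line.

\medskip\noindent
{\bf (D)} (Horikawa \cite[Theorem 8.3]{Hor}; for the real and equivariant forms see \cite{Ca,CK,H10}.) Let $Z$ be a compact twistor space and $S\in|F|$ a smooth real member with $H^2(\Theta_Z(-S))=0$. Then every deformation of $S$ over a smooth germ extends to a deformation of the pair $(Z,S)$. If the given deformation is equivariant for $\sigma$ and for a circle acting on the pair and commuting with $\sigma$, the extension can be taken equivariant. Its real members near $Z$ are twistor spaces on the same $4$-manifold, of positive type if $Z$ is.

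\medskip
The sequences $p=(p_1,\dots,p_n)$ defining real blowups $S(p)$ form a manifold $\ms P_n$. It is the real locus of the complex manifold which parametrizes $n$ successive blowups of $Q$ at ordered pairs of distinct points. The recipe for type I gives a point of $\ms P_n$, depending continuously on the parameters, for all $a,b,w_i\in\CP^1$ with $a\ne b$: for $i\ge5$ we take as $p_i$ the point with coordinate $w_i$ on the strict transform of $\{z=0\}$. Let $p^0$ be the point given by
\[
a=w_5=\dots=w_n=0,\qquad b=\infty .
\]
All its centers are fixed by the standard torus action, so $S_J:=S(p^0)$ is toric. Its fan has $2n+4$ rays and is invariant under $-1$. Let $R\subset S_J$ be the strict transform of $\{w=0\}$.

\begin{proposition}\label{prop:ex}
For every $p\in\ms P_n$ near $p^0$, the surface $S(p)$ is contained in a twistor space $Z(p)$ of positive type on $n\CP^2$. If $p$ is of type I, the $\CC^*$-action $(z,w)\mapsto(\lambda z,w)$ on $S(p)$ extends to $Z(p)$.
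\end{proposition}

\begin{proof}
Apply (J) to $S_J$. We first find a member of the pencil with the correct real structure. The twistor line $l$ through a general point of $R$ meets the base locus in two points, and $F\cdot l=2$. So $l$ lies in a member of the pencil, which is unique, real and smooth. Since $\sigma$ commutes with $T$, on the open orbit of this member it has the form $(z,w)\mapsto(\alpha/\ol z,\beta/\ol w)$ with $\alpha,\beta$ real. The rotations of $w$ fix $R$ pointwise and hence preserve $l$. So $l$ is a real curve $\{z={\rm const}\}$, which forces $\alpha>0$. Then $\beta<0$, as there are no real points. After rescaling $z$ and $w$, we see that $Z_J$ contains $S_J$.

Next we verify $H^2(\Theta_Z(-S))=0$ for $(Z,S)=(Z_J,S_J)$, a vanishing which goes back to Campana \cite{Ca}. The dual space is $H^1(\Omega^1_Z(-S))$. The bundle $\Omega_Z^1|_S$ is an extension of $\Omega^1_S$ by $K_S$, so it has no non-zero section. Hence $H^1(\Omega^1_Z(-S))$ injects into the kernel of $H^1(\Omega^1_Z)\to H^1(\Omega^1_S)$. This kernel is zero by Lemma \ref{lem:top}, because the Hodge decomposition holds on Moishezon manifolds \cite[\S5]{DGMS}.

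Now apply (D) to the family of blowups near $p^0$, with the circle rotating $z$. The points of type I are fixed by this circle, and a holomorphic circle action on a compact complex manifold extends to $\CC^*$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}, except for the Hopf surfaces]
There are points of type I arbitrarily near $p^0$. So (i) follows from Propositions \ref{prop:ex} and \ref{prop:red} and Theorem \ref{thm:I}.

For (ii), let $n=5$, fix such a point $p$, and perturb its curve $D$ to
\[
D_t:\quad z^2(w-a^*)(w-b^*)+t\,(w-w_5)^2=0 .
\]
For $t\neq0$ this is a double cover of the $w$-line, whose discriminant has simple zeros at $a^*,b^*$ and a double zero at $w_5$. So its only singularity is a node at $p_5=(0,w_5)$. For small $t$, the set $D_t\cap\ol D_t$ is finite and $p_5\notin\ol D_t$, since this holds for $t=0$. We thus have data of type II with $C$ smooth.

Near $(0,a)$, the curve $\ol D_t$ is smooth and converges to $\{w=a\}$ as $t\to0$. It meets $D_t$ there in two points, counted with multiplicity, which tend to $(0,a)$. Taken as successive centers on $\ol D_t$ and on its strict transform, these converge to $p_1$ and $p_2$. The same holds near $(0,b)$, and the other four base points are the conjugates. Hence the resulting points of $\ms P_5$ converge to $p$, and Proposition \ref{prop:ex} applies to them for small $t$. Proposition \ref{prop:red} and Theorem \ref{thm:II} now give (ii).
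\end{proof}

\section{The pair of Hopf surfaces}

The next proposition completes the proof of Theorem \ref{main}. As in \cite{H15}, we show that $X\cap\ol X$ has no fixed point, and then use Hausen's theorem \cite{Ha}: \emph{a minimal compact complex surface with a non-trivial $\CC^*$-action having a fixed point is algebraic, a Hopf surface, or a parabolic Inoue surface.} In \cite[Theorem 3.11]{H15} the Hopf property is stated whenever the action on $S$ extends to $Z$. We claim it only for the spaces near $Z_J$, which are the ones constructed there and here.

\begin{proposition}
Let $p$ be of type I and sufficiently near $p^0$. Then the divisors $X$ and $\ol X$ in $Z(p)$ are irreducible, non-normal, and bimeromorphic to Hopf surfaces.
\end{proposition}

\begin{proof}
A component $P$ of $X$ of degree one would give $P+\ol P\in|F|$, whereas $|F|=\{S\}$ by \eqref{eq:ring}. So $X$ is reduced and irreducible. It is singular along $C_0$, hence non-normal. Since $L$ is non-trivial of degree zero, $H^0(L)=0$. Therefore a member of $|F+L|$ does not contain $S$ and is determined by its restriction to $S$. In particular $X$ is $\CC^*$-invariant.

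We claim that $X\cap\ol X$ has no fixed point. Suppose it has one for a sequence $p\to p^0$. Such a point lies off $S$, because $C\cap\ol C=\emptyset$. Its twistor line also contains the conjugate point and a fixed point on $S$, so the line is fixed pointwise. The bundles $L$ fit together over the family, since $H^2(\ms O)$ vanishes on its members. Normalizing the sections defining $X$ and passing to a subsequence, we obtain on $Z_J$ a divisor $X_J\in|F+L|$ and a pointwise fixed twistor line $l$ which meets $X_J\cap\ol X_J$.

The curve $C_J=X_J|_{S_J}$ is the limit of the curves $C$. It is thus the total transform of $2\{z=0\}+\{w=0\}+\{w=\infty\}$ minus $\sum_{i\le4}(e_i+\ol e_i)+2\sum_{i\ge5}e_i$. This is $T$-invariant, and hence so is $X_J$, by the same argument as for $X$. Over $z\ne0$ the curve $C_J$ coincides with $R+\ol R$. By conjugation it follows that $C_J\cap\ol C_J\subset R\cup\ol R$.

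Our circle acts on the tangent space of $M$ at $\pi(l)$ preserving all the complex structures parametrized by $l$, hence through $SU(2)$. So its weights at the points of $l$ are $(0,k,-k)$ with $k\neq0$, and $\pi(l)$ is an isolated fixed point. Consequently $T$ preserves $l$. It acts non-trivially on $l$, as $SU(2)$ has rank one. The sets $l\cap X_J\cap\ol X_J$ and $l\cap S_J$ are non-empty, analytic, real and $T$-invariant, so both contain the two $T$-fixed points of $l$. These points therefore lie on $R\cup\ol R$. But at the $T$-fixed points of $R\cup\ol R$ the circle has weights $\pm(1,-2)$ on $S_J$, as the local coordinates $(z,w/z^2)$ and $(1/z,wz^2)$ along $R$ show. This contradiction proves the claim.

By \eqref{eq:Y}, $X\cap\ol X$ is a non-empty curve. An equivariant resolution of $X$ thus contains an invariant irreducible curve $B$ without fixed points. Such a curve is a single orbit, so it is elliptic. Its normal bundle is invariant under translations, so $B^2=0$. It meets no $(-1)$-curve, since an intersection point would be fixed, and hence it survives unchanged in a minimal model. This model also has fixed points, coming from $C_0$.

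The model is not algebraic. Otherwise the action, being trivial on the Albanese variety, would lie in a connected commutative linear algebraic group preserving $B$, and Borel's theorem would give a fixed point on $B$. Nor is it a parabolic Inoue surface, whose only elliptic curve has negative self-intersection. By Hausen's theorem it is a Hopf surface. The assertion for $\ol X$ follows by conjugation.
\end{proof}

\end{document}
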